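\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\Kum}{\operatorname{Kum}}
\newcommand{\Nm}{\operatorname{Nm}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}


\begin{document}

\title{The Hilbert property for Kummer threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a finitely generated field of characteristic $0$. If $C$ is an elliptic curve of positive rank over $K$, and $B\to C$ is a double cover with at least four branch points, one of them the origin, then the Kummer variety of its Prym variety has the Hilbert property over $K$. If $A$ is any abelian threefold over $K$, then over a finite extension of $K$ it is isogenous to one whose Kummer variety has the Hilbert property. We deduce that a normal projective threefold can have the Hilbert property without containing any rational curve.
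\end{abstract}

\maketitle

\section{Introduction}

In \cite{CZ}, P.\ Corvaja and U.\ Zannier showed that a smooth projective variety over a number field can have the Hilbert property only if it is algebraically simply connected, and they asked about the converse. Throughout, $K$ is a finitely generated field of characteristic $0$. A \emph{cover} of a normal variety $X/K$ is a finite surjective morphism $f\colon Y\to X$ of degree at least $2$ with $Y$ normal and integral. We say that $X$ has the \emph{Hilbert property} if, for all finite collections of covers $f_j\colon Y_j\to X$, the set
\begin{equation}\label{rest}
X(K)\setminus \bigcup_j f_j(Y_j(K))
\end{equation}
is Zariski dense. This is a birational invariant. If we allow $K$ to be enlarged, the question takes the following form.

\begin{question}\label{general}
If $X$ is smooth, projective and simply connected, and $X(K)$ is Zariski dense, must $X$ have the Hilbert property over a finite extension of $K$?
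\end{question}

For an abelian variety $A$ of dimension $g\ge 2$, the Kummer variety $\Kum(A):=A/\{\pm1\}$ has a simply connected smooth projective model. After a finite extension, $A(K)$ is dense, but the resulting points of $\Kum(A)$ all come from a single cover. An instance of Question~\ref{general} is therefore:

\begin{question}\label{kummer}
Does $\Kum(A)$ have the Hilbert property over a finite extension of $K$?
\end{question}

For surfaces over number fields the answer is yes, by the work of J.\ Demeio \cite{De} and of D.\ Gvirtz-Chen and G.\ Mezzedimi \cite{GM} on elliptic fibrations. In higher dimension, the closest earlier result we know is that of Gvirtz-Chen and Z.\ Huang \cite{GH}, who proved the Hilbert property when $A$ is the Jacobian of a hyperelliptic curve of odd degree. Their proof uses rational curves on $\Kum(A)$. By a theorem of G.\ P.\ Pirola \cite{P}, there are none when $A$ is very general and $g\ge 3$.

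We answer Question~\ref{kummer} affirmatively for the Prym varieties of ramified double covers of elliptic curves, in every dimension (Theorem~\ref{prym}). For $g=3$ these fill a dense Zariski open subset of the moduli space of $(1,1,2)$-polarized threefolds and meet every geometric isogeny class, so the answer in dimension $3$ is yes up to isogeny (Theorem~\ref{three}). The same holds for products of four elliptic curves. We are not able to remove the isogeny, and in particular we do not settle Question~\ref{kummer} for the Jacobian of a general plane quartic. For an arbitrary threefold $A$, we prove that (\ref{rest}) is dense provided that no $f_j$ is \'etale over the smooth locus of $\Kum(A)$.

Our strategy is to find one curve of genus $1$ on $\Kum(A)$ and to move it by multiplication by $n$ until all the given covers are ramified along it. Curves of genus $1$ on Kummer varieties, together with Faltings' theorem, were used by B.-H.\ Im and M.\ Larsen \cite{IL} to find points over infinitely many quadratic extensions. To obtain the ramification, we rescale our curves so that they converge to a line in $A$, and apply a theorem of J.\ Noguchi, J.\ Winkelmann and K.\ Yamanoi \cite{NWY}. The analogy between the Hilbert property and the failure of entire curves to lift to covers appears in \cite{CZ} and \cite{CW}.

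\section{A Geometric Criterion}

We fix an embedding $\bar K\subset\bbc$. Let $A/K$ have dimension $g\ge2$, and let $q\colon A\to X:=\Kum(A)$ be the quotient map. It is \'etale over the smooth locus $X^\circ=X\setminus q(A[2])$. Write $A(\bbc)=V/\Lambda$ and
$$\Gamma:=\{v\mapsto \pm v+\lambda \mid \lambda\in\Lambda\},$$
so that $X(\bbc)=V/\Gamma$. We call a cover of $X$ \emph{quasi-\'etale} if it is \'etale over $X^\circ$. As $V\setminus\frac12\Lambda$ is simply connected, the quasi-\'etale covers of $X_\bbc$ are the quotients $V/\Gamma'$, where $\Gamma'\subsetneq\Gamma$ has finite index.

By a \emph{bielliptic triple} for $A$ we mean $(D,\sigma,\phi)$, where $D$ is a smooth projective geometrically connected curve, $\sigma$ is an involution for which $C:=D/\sigma$ has genus $1$, and $\phi\colon D\to A$ is a morphism such that $\phi\circ\sigma=-\phi$ and $\phi(D)$ lies in no translate of a proper abelian subvariety of $A_\bbc$. For $n\ge1$, the map $n\phi$ descends to
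$$\psi_n\colon C\to X.$$
Let $f\colon Y\to X$ be a cover, and let $T\subsetneq X$ be a closed set containing $q(A[2])$ and the branch locus of $f$. If $\psi_n(C)\not\subset T$, then $f$ pulls back to a finite \'etale covering of $C\setminus\psi_n^{-1}(T)$. We denote its smooth completion, which may be disconnected, by $C_n(Y)$.

We need the following fact.

\begin{thm}[\cite{Ka}, \cite{NWY}]\label{entire}
If $Z$ is a normal irreducible complex variety with a finite surjective morphism to an abelian variety, and this morphism is not \'etale, then no holomorphic map $\bbc\to Z$ has Zariski dense image.
\end{thm}

Indeed, $Z$ has positive Kodaira dimension by the theorem of Kawamata and Viehweg \cite{Ka}, and the main theorem of \cite{NWY} gives the conclusion under that hypothesis.

\begin{lem}\label{ramify}
Let $(D,\sigma,\phi)$ be a bielliptic triple, let $f\colon Y\to X_\bbc$ be a cover which is not quasi-\'etale, and let $T$ be as above. Then for all sufficiently large $n$, we have $\psi_n(C)\not\subset T$, and every component of $C_n(Y)$ is ramified over $C$.
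\end{lem}

\begin{proof}
We work over $\bbc$. Let $U:=A\setminus q^{-1}(T)$, and let $Z\to A$ be the normalization of $A$ in the finite \'etale covering $U\times_XY\to U$. Either $Z$ is irreducible, or it has two components, which are exchanged by an automorphism lying over $-1$. Since $q$ is \'etale over $X^\circ$ and $f$ is not, no component of $Z$ is \'etale over $A$.

There are countably many proper abelian subvarieties $A_0\subset A$. For each, the composition $D\to A/A_0$ is non-constant, so its derivative has finitely many zeros. We can therefore choose $p\in D$, not fixed by $\sigma$, such that $d\phi(T_pD)$ lies in the Lie algebra of no $A_0$. Let $\Delta$ be a coordinate disk centered at $p$ which maps injectively to $C$. On $\Delta$ we have
$$\phi(t)=\phi(p)+\exp\bigl(tv+O(t^2)\bigr),$$
where $\exp\colon V\to A$ is the quotient map. By the choice of $p$, the subgroup $\exp(\bbc v)$ is Zariski dense.

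Suppose that the conclusion fails for an infinite sequence of $n$. Passing to a subsequence, we may assume that $n\phi(p)$ converges to a point $a\in A$. The maps $e_n(t):=n\phi(t/n)$ then converge, uniformly on compact subsets of $\bbc$, to
$$e(t):=a+\exp(tv).$$
As $e$ has Zariski dense image, $e^{-1}(U)$ is the complement of a closed discrete set. Fix $t_0\in e^{-1}(U)$.

The group $\pi_1(e^{-1}(U),t_0)$ acts on the fiber of $Z$ over $e(t_0)$. A fixed point would give a holomorphic lift $e^{-1}(U)\to Z$ of $e$. Because $Z\to A$ is finite, the singularities of this lift would be removable, and we would get a holomorphic map from $\bbc$ to a component of $Z$ with Zariski dense image. This is excluded by Theorem~\ref{entire}. Hence there are finitely many loops $\gamma_1,\ldots,\gamma_r$ in $e^{-1}(U)$, based at $t_0$, with no common fixed point on the fiber.

The union of these loops is compact. For large $n$ in our sequence, it lies in $n\Delta$, and on it the short straight-line homotopy from $e$ to $e_n$ stays in $U$. Thus $\psi_n(C)\not\subset T$, and the loops $\gamma_i/n$, which lie in $\Delta\subset C$, have no common fixed point on the fiber of $C_n(Y)$ over $t_0/n$. On the other hand, a component of $C_n(Y)$ unramified over $C$ is a trivial covering over the disk $\Delta$, so it would supply such a fixed point. The conclusion therefore holds for these $n$, which is a contradiction.
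\end{proof}

For the quasi-\'etale covers we need a condition on the triple. Let $\tilde D$ be the universal cover of $D(\bbc)$, and let $\Pi$ be the group of all lifts to $\tilde D$ of the identity and of $\sigma$, so that $\tilde D/\Pi=C(\bbc)$. A lift $\tilde\phi\colon\tilde D\to V$ of $\phi$ is equivariant for a homomorphism $\rho\colon\Pi\to\Gamma$. The stabilizer in $\Pi$ of $\tilde p\in\tilde D$ is trivial unless $\tilde p$ lies over a fixed point of $\sigma$. In that case it has order $2$, and $\rho$ sends its generator to the reflection
\begin{equation}\label{refl}
v\mapsto 2\tilde\phi(\tilde p)-v.
\end{equation}
Let $N$ be the subgroup of $\Gamma$ generated by all these reflections. It is normal in $\rho(\Pi)$. We call the triple \emph{primitive} if $N=\Gamma$.

\begin{thm}\label{criterion}
Let $(D,\sigma,\phi)$ be a bielliptic triple for $A$, defined over $K$, such that $C(K)$ is infinite.
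\begin{enumerate}
\item[(a)] If none of the covers $f_j\colon Y_j\to\Kum(A)$ is quasi-\'etale, then the set \textup{(\ref{rest})} is Zariski dense.
\item[(b)] If the triple is primitive, then $\Kum(A)$ has the Hilbert property over $K$.
\end{enumerate}
\end{thm}

\begin{proof}
A normal integral $K$-variety with a $K$-point is geometrically integral, so we may assume that each $Y_j$ is. Let $T\subsetneq X$ be any closed set containing $q(A[2])$ and all the branch loci. It is enough to find a point of (\ref{rest}) outside $T$.

We claim that there exists $n$ such that $\psi_n(C)\not\subset T$ and every geometric component of every $C_n(Y_j)$ is ramified over $C$. For $n$ large, $\psi_n(C)\not\subset T$, as the limit argument in the proof of Lemma~\ref{ramify} shows. The same lemma deals with the covers which are not quasi-\'etale, and this proves the claim in case (a).

In case (b) we must also consider covers $Y=V/\Gamma'$. Choose $m\ge1$ such that $m\Lambda$ lies in each of the finitely many groups $\Gamma'$ which occur. Being normal in $\Gamma$, it acts trivially on $\Gamma/\Gamma'$. The map $n\tilde\phi$ is equivariant for the homomorphism $\rho_n$ obtained from $\rho$ by multiplying all translation parts by $n$, and
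$$C_n(Y)(\bbc)=\bigl(\tilde D\times\Gamma/\Gamma'\bigr)/\Pi,$$
where $\Pi$ acts on the second factor through $\rho_n$. If $n\equiv1\pmod m$, this action is the same as the action through $\rho$. As $N=\Gamma$, it is transitive, and as $\Gamma'\neq\Gamma$, at least one of the reflections (\ref{refl}) acts non-trivially. So $C_n(Y)$ is geometrically connected and ramified over $C$. Any large $n\equiv1\pmod m$ now satisfies the claim.

By the Riemann--Hurwitz formula, all geometric components of the $C_n(Y_j)$ have genus at least $2$. By Faltings' theorem for finitely generated fields \cite{F}, each $C_n(Y_j)(K)$ is finite. If $c\in C(K)$ and $\psi_n(c)$ lies in $f_j(Y_j(K))$ but not in $T$, then $c$ lifts to $C_n(Y_j)(K)$. Therefore, for all but finitely many $c\in C(K)$, the point $\psi_n(c)$ lies in (\ref{rest}) and not in $T$.
\end{proof}

\section{The Prym Case}

Let $C/K$ be an elliptic curve with origin $0$, and let $\pi\colon B\to C$ be a double cover over $K$, with $B$ smooth and projective, which is branched at $2g\ge4$ geometric points, one of them $0$. Let $\tau$ be the covering involution, and let $p_0,\ldots,p_{2g-1}$ be its fixed points, with $\pi(p_0)=0$. Then $p_0\in B(K)$, and $B$ has genus $g+1$. We write $J$ for the Jacobian of $B$, and we identify $C$ with its own Jacobian.

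Since $\pi$ is ramified, $\pi^*\colon C\to J$ is injective, and the kernel $P$ of $\Nm\colon J\to C$ is connected \cite{M}. This is the Prym variety. It has dimension $g$ and a natural polarization of type $(1,\ldots,1,2)$. As $\Nm\circ\pi^*=2$, we have
\begin{equation}\label{meet}
P\cap\pi^*C=\pi^*C[2].
\end{equation}

The usual map $p\mapsto[p]-[\tau p]$ from $B$ to $P$ factors through an isogeny of degree greater than $1$, so it does not give a primitive triple. We use instead the curve
$$D:=\{(p,c)\in B\times C\mid \pi(p)=2c\},$$
with the involution $\sigma(p,c):=(\tau p,c)$ and the morphism
\begin{equation}\label{phi}
\phi\colon D\to J,\qquad \phi(p,c):=[p]+[p_0]-\pi^*[c].
\end{equation}

\begin{lem}\label{primitive}
The triple $(D,\sigma,\phi)$ is a primitive bielliptic triple for $P$, defined over $K$, and $D/\sigma\cong C$.
\end{lem}

\begin{proof}
The second projection identifies $D/\sigma$ with $C$. The divisor $E_c:=[2c]+[0]-2[c]$ on $C$ is principal. Using $2[p_0]=\pi^*[0]$, we get
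$$\Nm\phi(p,c)=E_c\sim0,\qquad \phi(p,c)+\phi(\tau p,c)=\pi^*E_c\sim0.$$
Thus $\phi$ maps to $P$, and $\phi\circ\sigma=-\phi$. For the remaining assertions we work over $\bbc$.

Let $Q:=J/\pi^*C$. By (\ref{meet}), $P\to Q$ is an isogeny with kernel $\pi^*C[2]$. Map $B$ to $Q$ by $p\mapsto[p]-[p_0]$. The image of $\phi(p,c)$ in $Q$ is then the image of $p$, and adding $t\in C[2]$ to $c$ adds $\pi^*t$ to $\phi(p,c)$. So $D\to B\times_QP$ is a morphism of $C[2]$-torsors over $B$, and hence an isomorphism. Since $\pi^*C$ is connected, $\pi_1(B)\to\pi_1(Q)$ is surjective. It follows that $D$ is connected and that $\phi$ maps $\pi_1(D)$ onto $\Lambda:=\pi_1(P)$. In particular, $\phi(D)$ lies in no translate of a proper abelian subvariety, and $\rho(\Pi)=\Gamma$.

The fixed points of $\sigma$ are the pairs $(p_i,c)$ with $2c=\pi(p_i)$. We show next that their images generate $P[2]$. The points $\phi(p_0,t)$, $t\in C[2]$, make up $\pi^*C[2]$. If $\xi\in P[2]$, then $\xi+\tau\xi=\pi^*\Nm\xi=0$, so $\tau\xi=\xi$. Let $F$ be a divisor in the class $\xi$, and write $\tau F-F=\operatorname{div}(u)$. The function $u\cdot\tau u$ is constant, and after scaling $u$ it is $1$. By Hilbert's Theorem 90, $\xi$ is therefore represented by a $\tau$-invariant divisor, that is, by
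$$\pi^*E+\sum_{i\in I}[p_i]$$
for some divisor $E$ on $C$ and some set of indices $I$. For each non-zero $i\in I$, we subtract one of the points $\phi(p_i,c)$. What remains is a class $\pi^*E'+k[p_0]$ in $P$. It has degree $0$, so $k$ is even, and by (\ref{meet}) it lies in $\pi^*C[2]$. This proves the assertion.

As $\phi(p_0,0)=0$, we may choose $\tilde\phi$ so that $v\mapsto-v$ belongs to $N$. Since $N$ is normal in $\rho(\Pi)=\Gamma$, it contains the translations by $2\Lambda$. By (\ref{refl}), it also contains the translations by $2\tilde\phi(\tilde p)$, for $\tilde p$ over a fixed point of $\sigma$. Under $\Lambda/2\Lambda\cong P[2]$, these correspond to the generators just found. Hence $N\supset\Lambda$, and $N=\Gamma$.
\end{proof}

\begin{thm}\label{prym}
Let $C$ be an elliptic curve of positive rank over $K$, and let $B\to C$ be a double cover over $K$ branched at $2g\ge4$ points, including the origin. If $P$ is its Prym variety, then $\Kum(P)$ has the Hilbert property over $K$.

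If $B\to C$ is any double cover of a curve of genus $1$ with $2g\ge4$ branch points, then $\Kum(P)$ has the Hilbert property over a finite extension of $K$.
\end{thm}

\begin{proof}
The first statement follows from Lemma~\ref{primitive} and Theorem~\ref{criterion}(b). For the second, we enlarge $K$ so that a branch point is rational, take that point as origin, and enlarge $K$ again so that $C$ has a point of infinite order.
\end{proof}

For example, $(3,5)$ has infinite order on $y^2=x^3-2$, and the function $xy-1$ has a pole of order $5$ at the origin and five distinct zeros. So the double cover $w^2=xy-1$ gives a Kummer threefold with the Hilbert property over $\bbq$.

\section{The Three-Dimensional Case}

Let $\mathcal R$ be the moduli space of double covers of curves of genus $1$ branched at six points, and let $\mathcal A$ be the moduli space of abelian threefolds with a polarization of type $(1,1,2)$. Both have dimension $6$. V.\ Marcucci and J.\ C.\ Naranjo \cite{MN} proved that the Prym map $\mathcal R\to\mathcal A$ is birational. We use only that it is dominant, so that its image contains a dense Zariski open set $\mathcal A^\circ$, which we may take to be defined over $\bar\bbq$.

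\begin{thm}\label{three}
Let $A$ be an abelian threefold over $K$. There is a finite extension $L/K$ with the following properties.
\begin{enumerate}
\item[(a)] $A_L$ is isogenous to an abelian variety $P$ such that $\Kum(P)$ has the Hilbert property over $L$.
\item[(b)] If $A$ has a polarization of type $(1,1,2)$ whose moduli point lies in $\mathcal A^\circ$, then we can take $P=A_L$.
\item[(c)] For all finite collections of covers $f_j\colon Y_j\to\Kum(A_L)$, none of them quasi-\'etale, the set $\Kum(A)(L)\setminus\bigcup_jf_j(Y_j(L))$ is Zariski dense.
\end{enumerate}
\end{thm}

\begin{proof}
Over $\bbc$, $A$ is isogenous to a threefold with a polarization of type $(1,1,2)$. Let $z$ be a corresponding point of the Siegel upper half space. Every point in the orbit of $z$ under $\mathrm{Sp}_6(\bbq)$ gives an isogenous threefold. This orbit is dense, because $\mathrm{Sp}_6(\bbq)$ is dense in $\mathrm{Sp}_6(\mathbb R)$. Hence $A_\bbc$ is isogenous to a polarized threefold $P$ whose moduli point lies in $\mathcal A^\circ$. In the situation of (b) we take $P=A_\bbc$.

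Being isogenous to $A_\bbc$, the variety $P$ is defined over $\bar K$, and so are its polarization and an isogeny $\beta\colon P\to A$. The fiber of the Prym map over $P$ is non-empty, so it has a $\bar K$-point. Thus $P$ is the Prym variety of a double cover $B\to C$ over $\bar K$. Choose $L$ so that all of these data and a branch point are defined over $L$, and $C(L)$ is infinite. Then (a) and (b) follow from Theorem~\ref{prym}. If $(D,\sigma,\phi)$ is the triple of Lemma~\ref{primitive}, then $(D,\sigma,\beta\circ\phi)$ is a bielliptic triple for $A_L$, and (c) follows from Theorem~\ref{criterion}(a).
\end{proof}

\begin{cor}\label{nocurve}
There exist a finitely generated field $L\subset\bbc$ and a normal projective threefold $X/L$ such that $X$ has the Hilbert property and $X_\bbc$ contains no rational curve.
\end{cor}

\begin{proof}
By \cite{P}, there is a complex abelian threefold $A$ such that $\Kum(A)$ contains no rational curve. It is defined over some finitely generated field $K$. Let $L$ and $P$ be as in Theorem~\ref{three}(a), and let $X:=\Kum(P)$. An isogeny $P\to A$ induces a finite morphism $X\to\Kum(A)$, so $X_\bbc$ contains no rational curve either.
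\end{proof}

\section{The Product Case}

We first observe that every bielliptic triple gives rise to a primitive one.

\begin{lem}\label{isogeny}
If $A$ has a bielliptic triple over $\bar K$, then over some finite extension of $K$ there is an isogeny $A'\to A$ such that $\Kum(A')$ has the Hilbert property.
\end{lem}

\begin{proof}
The Jacobian of $D$ maps onto $A$, so $D$ has genus at least $2$, and $\Lambda_0:=\phi_*\pi_1(D)$ has finite index in $\Lambda$. In particular, $\sigma$ has a fixed point $p$. Translating $\phi$ by the point $\phi(p)\in A[2]$ and choosing $\tilde\phi$ suitably, we may assume that $N$ contains $v\mapsto-v$. Then $N=\Lambda'\rtimes\{\pm1\}$, where $\Lambda':=N\cap\Lambda$. As $N$ is normalized by $\Lambda_0$, we have $\Lambda'\supset2\Lambda_0$, so $A':=V/\Lambda'\to A$ is an isogeny.

Let
$$D':=\tilde D/\rho^{-1}(\Lambda'),\qquad C':=\tilde D/\rho^{-1}(N).$$
The subgroup $\rho^{-1}(N)$ has finite index in $\Pi$ and contains all point stabilizers. Hence $C'\to C$ is unramified, and $C'$ has genus $1$. The double cover $D'\to C'$ and the map $D'\to A'$ induced by $\tilde\phi$ form a bielliptic triple for $A'$, which is primitive by the definition of $N$. Since $D'\to D$ and $A'\to A$ are finite and \'etale, this triple is defined over a finite extension of $K$. We enlarge the extension until $C'$ has infinitely many points and apply Theorem~\ref{criterion}(b).
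\end{proof}

\begin{thm}\label{four}
If $E_1,\ldots,E_4$ are elliptic curves over $K$, then over a finite extension of $K$ their product is isogenous to an abelian variety whose Kummer variety has the Hilbert property.
\end{thm}

\begin{proof}
We use the curve of genus $1$ constructed in \cite{Im} and \cite{IL}. Replacing the $E_i$ by isogenous curves over $\bar K$, we may assume that they have equations $y_i^2=x(x-1)(x-\lambda_i)$ with distinct $\lambda_i$. Let $D$ be the curve with function field $\bar K(x,y_1,\ldots,y_4)$, let $\phi$ be its natural map to the product, and let $\sigma$ change the signs of all the $y_i$.

The quotient $C=D/\sigma$ is obtained from the $x$-line by adjoining the square roots of $(x-\lambda_1)(x-\lambda_i)$ for $i=2,3,4$. This is a $(\bbz/2\bbz)^3$-cover with four branch points, so $C$ has genus $1$. The differentials $dx/y_i$ transform by distinct characters of the Galois group of $D$ over the $x$-line. They are therefore linearly independent, and $\phi(D)$ lies in no translate of a proper abelian subvariety. Thus $(D,\sigma,\phi)$ is a bielliptic triple, and Lemma~\ref{isogeny} applies.
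\end{proof}

\end{document}
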